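\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[small]{titlesec}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\row}{\text{\tt row}}
\newcommand{\col}{\text{\tt col}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\Large
{\bf A short proof of the spanning time bound for neighborhood growth on the Hamming plane}
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In neighborhood growth, an empty site of the lattice becomes occupied once the numbers of occupied sites in its row and its column form a pair outside a given Young diagram $\z$. Gravner, Paguyo and Slivken proved that a spanning set fills the lattice within $2mn+5$ steps when $\z$ fits in an $m\times n$ rectangle. We give a short pigeonhole proof, which lowers the bound to $mn+\min\{m,n\}+1$. By a separate argument, we also obtain the bound $10s^2$, where $s$ is the side of the largest square in $\z$, and so answer one of their questions.
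\end{abstract}

\section{Introduction}

The {\em Hamming plane} is the graph on $\Z_+^2$, where $\Z_+=\{0,1,\ldots\}$, in which two {\em sites} are adjacent when they share a row or a column. This paper concerns the running time of a growth process on this graph, defined by Gravner, Sivakoff and Slivken \cite{GSS}.

Our notation follows \cite{GSS,GPS}. Put $R_{a,b}=\{0,\ldots,a-1\}\times\{0,\ldots,b-1\}$ for positive integers $a,b$. A {\em zero-set} $\z$ is a finite union of such rectangles, that is, a Young diagram. Let $\row(x,A)$ and $\col(x,A)$ be the numbers of sites of $A\subseteq\Z_+^2$ in the row and in the column of $x$. These counts may be infinite. {\em Neighborhood growth} iterates the map
\[
\T(A)=A\cup\{x\in\Z_+^2:(\row(x,A),\col(x,A))\notin\z\}.
\]
The sites of $A_t=\T^t(A)$ are {\em occupied} at time $t$, and all others are {\em empty}. Rectangular zero-sets give {\em line growth} \cite{BBLN}, while the triangle $\{(u,v):u+v<\theta\}$ gives {\em threshold growth}, or bootstrap percolation, with threshold $\theta$ \cite{GHPS}.

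Write $A_\infty=\bigcup_{t\ge0}A_t$, and say that $A$ {\em spans} if $A_\infty=\Z_+^2$. The {\em maximal spanning time} $\mu(\z)$ is the supremum, over finite spanning sets $A$, of the first time $t$ with $A_t=\Z_+^2$.

For bootstrap percolation with threshold $2$, the slowest spanning time is known asymptotically on the square grid \cite{BP} and exactly on the hypercube \cite{Prz}. The survey \cite{FMS2} covers running times in graph bootstrap percolation. For neighborhood growth, the finiteness of $\mu(\z)$ goes back to \cite{GSS}, and a bound quadratic in the side of a square containing $\z$ appears in the thesis \cite{Pag}. The best general bound we know of is the main theorem of Gravner, Paguyo and Slivken \cite[Theorem 1.1]{GPS}: if $\z\subseteq R_{m,n}$, then $\mu(\z)\le 2mn+5$. Our purpose is to give a simpler proof of this theorem, which we obtain in a stronger form.

\begin{theorem}\label{main}
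Let $m,n\ge1$ and let $\z\subseteq R_{m,n}$ be a zero-set. Every $A\subseteq\Z_+^2$ satisfies $A_\infty=A_{mn+\min\{m,n\}+1}$. In particular,
\[
\mu(\z)\le mn+\min\{m,n\}+1\le 2mn+1.
\]
\end{theorem}

The proof in \cite{GPS} first sets aside the times at which a line fills or gets enough sites to fill. It then splits the sites added at the other times into two classes relative to each of these sites, using a lemma about crossing points. Finally, it estimates the projections of the classes and applies a second count.

We need only one count. We pick a new site at each step and label it by its row count. Equal labels come from different rows, so once a label has appeared $n$ times, every site with that label forces its column to fill. The monotonicity behind this last step also underlies \cite[Lemma 5.1]{GPS}, and our ending, in which $m$ full columns fill the plane, is the one used in that paper. Picking one new element per step is a familiar device in running time bounds; see, for example, \cite{FMS1}.

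Our second result is independent of the first. For $\z\ne\emptyset$, let $s=s(\z)$ be the largest integer with $R_{s,s}\subseteq\z$. Open question 3 of \cite{GPS} asks whether $\mu(\z)$ is at most a constant times a fixed power of $s$. The answer is yes.

\begin{theorem}\label{square}
Let $\z\neq\emptyset$ be a zero-set. Every $A\subseteq\Z_+^2$ satisfies $A_\infty=A_{10s^2}$. In particular, $\mu(\z)\le10s^2$.
\end{theorem}

Section \ref{prelim} records two immediate consequences of the definition. Theorem \ref{main} is proved in Section \ref{rect} and Theorem \ref{square} in Section \ref{sq}, and neither proof relies on an outside result. Section \ref{open} lists two questions.

\section{Preliminaries}\label{prelim}

A {\em line} is a row or a column, and it is {\em covered} at time $t$ if it is contained in $A_t$. If $A_{t+1}=A_t$, then $A_\infty=A_t$. Reflecting both $A$ and $\z$ in the diagonal exchanges the roles of rows and columns.

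\begin{lemma}\label{basic}
The following hold at every time $t$.
\begin{enumerate}
\item If $(u,v)\notin\z$, then a row with at least $u$ occupied sites and a column with at least $v$ occupied sites meet in a site of $A_{t+1}$.
\item If $\z\subseteq R_{m,n}$, then a row with at least $m$ occupied sites, or a column with at least $n$, is covered at time $t+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds because increasing a coordinate of a pair outside $\z$ keeps it outside $\z$. Part 2 is part 1 for the pairs $(m,0)$ and $(0,n)$.
\end{proof}

\section{Upper bound from the bounding rectangle}\label{rect}

\begin{proof}[Proof of Theorem \ref{main}]
By symmetry, it suffices to show that $A_\infty=A_{mn+m+1}$. We may assume that for each $t=0,\ldots,mn+m-2$ we can choose a site $x_t\in A_{t+1}\setminus A_t$, since otherwise growth has already stopped. Give $x_t$ the {\em label}
\[
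u_t=\min\{\row(x_t,A_t),\,m\}.
\]
Chosen sites with equal labels lie in different rows. Indeed, if $u_t<m$, then adding $x_t$ raises the count of its row above $u_t$, and if $u_t=m$, then that row is covered at time $t+1$.

For each of the labels $1,\ldots,m$, discard the first $n-1$ sites with that label, or all of them if there are fewer. At least $(mn+m-1)-m(n-1)=2m-1$ chosen sites remain.

Suppose that $x_t$ remains. At time $t$ there are $n$ rows with at least $u_t$ occupied sites each: any $n$ rows if $u_t=0$, and otherwise the rows of the first $n$ sites labeled $u_t$. Also $(u_t,\col(x_t,A_t))\notin\z$, because $x_t$ is newly occupied and $\z\subseteq R_{m,n}$. By Lemma \ref{basic}, these $n$ rows meet the column of $x_t$ in sites of $A_{t+1}$, and so this column is covered at time $t+2$.

The only later chosen site that can lie in this column is therefore $x_{t+1}$, so no column holds more than two remaining sites. The $2m-1$ or more remaining sites thus lie in at least $m$ columns, all covered by time $mn+m$. Every row then has at least $m$ occupied sites, and $A_{mn+m+1}=\Z_+^2$.
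\end{proof}

\section{Upper bound from the largest square}\label{sq}

We now turn to Theorem \ref{square}. A line {\em grows} at time $t$ if it contains a site of $A_{t+1}\setminus A_t$, and $t$ is {\em active} if some line grows then. A line is {\em light} at time $t$ if it has fewer than $s$ sites in $A_t$.

The {\em level} of a row with $u$ occupied sites is the least $v\ge0$ such that $(u,v)\notin\z$. Thus an empty site is added exactly when its column count is at least the level of its row. Let $P_t(v)$ be the set of rows of level at most $v$ at time $t$, with $P_t(-1)=\emptyset$. These sets increase with $t$ and with $v$, and
\begin{equation}\label{pickup}
\col(x,A_t)\ge v\quad\Longrightarrow\quad \col(x,A_{t+1})\ge|P_t(v)|.
\end{equation}
For active $t$, let $w_t$ be the least level at time $t$ of a row that grows at that time.

\begin{lemma}\label{return}
If $t<t'$ are active and $w_t=w_{t'}=w$, then $P_t(w-1)\ne P_{t'}(w-1)$ or $P_t(w)\ne P_{t'}(w)$.
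\end{lemma}

\begin{proof}
Assume that $P_t(w-1)=P_{t'}(w-1)=P$, and let $C$ be the set of columns with fewer than $w$ occupied sites at time $t$. We claim that no line of $P\cup C$ grows at any of the times $t,\ldots,t'-1$.

Otherwise, let $i$ be the first such time, and let $x\in A_{i+1}\setminus A_i$ lie on one of these lines. The lines of $P\cup C$ have the same counts at time $i$ as at time $t$. If the column of $x$ is in $C$, then its row is in $P_i(w-1)=P$. Hence the row of $x$ is in $P$ in any case. By the definition of $w_t$, this row does not grow at time $t$, so $x\notin A_{t+1}$, which forces the column of $x$ to be in $C$. But now both counts of $x$ agree at times $t$ and $i$, although $x$ is added after time $i$ and not after time $t$. This contradiction proves the claim.

Take $y\in A_{t'+1}\setminus A_{t'}$ whose row has level $w$ at time $t'$. Its column has at least $w$ occupied sites at time $t'$, and by the claim also at time $t$. As $y\notin A_{t+1}$, the row of $y$ belongs to $P_{t'}(w)\setminus P_t(w)$.
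\end{proof}

\begin{lemma}\label{light}
There are at most $(5s^2-3s)/2$ positive times at which a light column grows.
\end{lemma}

\begin{proof}
Suppose that a column has $v<s$ occupied sites at time $t+1$ and grows at that time. We count the possible values of $t\ge0$ in two cases.

If the column also grows at time $t$, then its count at time $t$ is at least $w_t$. Hence $w_t<s$ and, by \eqref{pickup}, $|P_t(w_t)|\le v<s$. Along the times of this kind with a given value $w_t=w$, the sum $|P_t(w-1)|+|P_t(w)|$ lies in $[1,2s-2]$ and strictly increases, by Lemma \ref{return}. This case gives at most $s(2s-2)$ times.

If the column does not grow at time $t$, then its count at time $t$ is $v$, so $|P_t(v)|\le v$ by \eqref{pickup}. The site it gains at time $t+2$ lies in a row of $P_{t+1}(v)\setminus P_t(v)$. For a given $v$ this happens at most $v+1$ times, so this case gives at most $s(s+1)/2$ times. Adding the two counts completes the proof.
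\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
Apply Lemma \ref{light} to columns and, by symmetry, to rows. Including time $0$, there are at most $5s^2-3s+1<5s^2$ times at which a light line grows.

Suppose that $t+1$ is active, and take $x\in A_{t+2}\setminus A_{t+1}$. Since $(s,s)\notin\z$, one of the two lines through $x$ is light at time $t$. Either this line grows at time $t$, or it is still light at time $t+1$ and grows then. So if all times below $10s^2$ were active, a light line would grow during each of the $5s^2$ pairs of times $\{2j,2j+1\}$, $0\le j<5s^2$. This is impossible, and therefore $A_\infty=A_{10s^2}$.
\end{proof}

\section{Open questions}\label{open}

\begin{enumerate}
\item For threshold growth, Theorem \ref{main} gives $\mu(\z)\le\theta^2+\theta+1$. What is the asymptotic behavior of $\mu(\z)$ as $\theta\to\infty$?

\item Can the exponent $2$ in Theorem \ref{square} be lowered? Line growth shows that it cannot go below $1$ \cite[Proposition 3.2]{GPS}.
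\end{enumerate}

\begin{thebibliography}{GHPS}

\bibitem[BBLN]{BBLN} P.~Balister, B.~Bollob\'as, J.~Lee, B.~Narayanan, {\em Line percolation}, Random Structures Algorithms 52 (2018), 597--616.

\bibitem[BP]{BP} F.~Benevides, M.~Przykucki, {\em Maximum percolation time in two-dimensional bootstrap percolation}, arXiv:1310.4457.

\bibitem[FMS1]{FMS1} D.~Fabian, P.~Morris, T.~Szab\'o, {\em Slow graph bootstrap percolation III: Chain constructions}, arXiv:2508.03835.

\bibitem[FMS2]{FMS2} D.~Fabian, P.~Morris, T.~Szab\'o, {\em Graph bootstrap percolation -- a discovery of slowness}, arXiv:2602.12736.

\bibitem[GHPS]{GHPS} J.~Gravner, C.~Hoffman, J.~Pfeiffer, D.~Sivakoff, {\em Bootstrap percolation on the Hamming torus}, Ann. Appl. Probab. 25 (2015), 287--323.

\bibitem[GPS]{GPS} J.~Gravner, J.~E.~Paguyo, E.~Slivken, {\em Maximal spanning time for neighborhood growth on the Hamming plane}, arXiv:1708.01855.

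\bibitem[GSS]{GSS} J.~Gravner, D.~Sivakoff, E.~Slivken, {\em Neighborhood growth dynamics on the Hamming plane}, Electron. J. Combin. 24(4) (2017), P4.29.

\bibitem[Pag]{Pag} J.~E.~Paguyo, {\em Slow neighborhood growth on the Hamming plane}, undergraduate thesis, University of California, Davis, 2017.

\bibitem[Prz]{Prz} M.~Przykucki, {\em Maximal percolation time in hypercubes under 2-bootstrap percolation}, Electron. J. Combin. 19(2) (2012), P41.

\end{thebibliography}

\end{document}
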